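\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\PMod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title[Linear equations in almost twin primes]{Linear equations in almost twin primes: a simpler proof}
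\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bienvenu, Shao and Ter\"av\"ainen showed that the Chen primes, and the integers produced by Maynard's theorem on bounded gaps, contain every linear pattern of finite complexity that is not locally obstructed, with the expected order of frequency. We give a simpler proof of their theorem.

The transference step is reduced to telescoping the count and approximating a nonnegative dual function by a nonnegative nilsequence. The arithmetic step uses one pointwise sieve minorant for each of the two sets. We do not quote the Bombieri--Vinogradov theorems for nilsequences on which the original proof rests; the estimate that we need is proved directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A system $\Psi=(\psi_1,\ldots,\psi_t):\Z^d\to\Z^t$ of affine-linear forms has \emph{finite complexity} if the linear parts of the $\psi_j$ are nonzero and pairwise non-proportional. For such systems, the work of Green, Tao and Ziegler \cite{GT-lin,GT-mob,GTZ} counts asymptotically the points at which every $\psi_j$ is prime.

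For sets detected by a lower bound sieve, such as those of Chen \cite{Chen} and Maynard \cite{May1,May2}, no asymptotic formula is known even when $t=1$. Translation-invariant patterns can still be found in them by the method of \cite{GT-AP}, as was done by Zhou \cite{Zhou} and Pintz \cite{Pintz}. Matom\"aki and Shao \cite{MS} treated the ternary Goldbach equation by Fourier analysis. The general case was settled by Bienvenu, Shao and Ter\"av\"ainen \cite{BST}, building on the Bombieri--Vinogradov theorems for nilsequences of Shao and Ter\"av\"ainen \cite{ST}. Our purpose is to prove the main theorem of \cite{BST} more simply, using no result from \cite{BST}, \cite{MS} or \cite{ST}.

\subsection{The result}
For a set $\cH=\{h_1,\ldots,h_m\}$ of $m$ integers put $\Pi(n)=\prod_{i}(n+h_i)$. The set is \emph{admissible} if $\Pi$ has no fixed prime divisor. We consider two weights on the positive integers.
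\begin{itemize}
\item With $\cH=\{0,2\}$ and $m=2$, let $\theta_1(n)=(\log n)^2$ if $n$ is prime, $n+2$ has at most two prime factors counted with multiplicity, and all prime factors of $\Pi(n)$ are at least $n^{1/10}$.
\item With $\cH$ admissible and $\rho>0$, let $\theta_2(n)=(\log n)^m$ if at least two of the $n+h_i$ are prime and all prime factors of $\Pi(n)$ are at least $n^{\rho}$.
\end{itemize}
Both weights vanish at all other $n$. In either case define
\[
\beta_p=\Big(1-\frac1p\Big)^{-mt}\,\E_{\bn\in(\Z/p\Z)^d}\prod_{j=1}^t 1_{p\,\nmid\,\Pi(\psi_j(\bn))},
\qquad \FS(\Psi)=\prod_p\beta_p .
\]

\begin{theorem}[Linear patterns in almost twin primes]\label{thm:main}
There are an absolute constant $m_0$ and numbers $\rho_0(m)>0$ with the following property. Let $\theta=\theta_1$, or let $\theta=\theta_2$ with $m\geq m_0$ and $0<\rho\leq\rho_0(m)$. Then there is $\delta>0$, depending only on $\theta$, such that
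\[
\sum_{\bn\in K\cap\Z^d}\prod_{j=1}^t\theta(\psi_j(\bn))\geq \delta^t\,\FS(\Psi)\Vol(K)-o_{d,t,L,\theta}(N^d)
\]
as $N\to\infty$, uniformly for systems $\Psi:\Z^d\to\Z^t$ of finite complexity with linear coefficients bounded by $L$, and convex bodies $K\subset[-N,N]^d$ with $\Psi(K)\subset[1,N]^t$.
\end{theorem}

If $p$ is large in terms of $L$ and $\cH$, each of the $mt$ events $p\mid\psi_j(\bn)+h_i$ has probability $1/p$, and any two occur together with probability at most $p^{-2}$. Hence
\begin{equation}\label{eq:beta}
\beta_p=1+O(p^{-2}).
\end{equation}
So $\FS(\Psi)\asymp1$ unless some $\beta_p$ vanishes, that is, unless there is an obstruction modulo a prime. When $\Vol(K)\geq\eta N^d$ and $N\geq N_0(d,t,L,\eta,\theta)$, the sum is therefore at least $\frac12\delta^t\FS(\Psi)\Vol(K)$. This is \cite[Theorem 1.1]{BST} in full, with $C_i(\Psi)=\FS(\Psi)$. We do not discuss the companion result of that paper on primes of the form $x^2+y^2+1$.

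\subsection{The method and its sources}
We keep the plan of \cite{BST}, which extends that of \cite{MS}: a pseudorandomly majorized function contains all patterns as soon as it is large against every nonnegative nilsequence. The simplifications are the following.

\begin{enumerate}[leftmargin=*]
\item \emph{Transference.} In \cite{BST} one builds a model of $\theta$ that is bounded below pointwise, using a dense model, a regularity lemma, measurable factors and dual norm estimates. We build no model. We replace the $t$ weights by constants one at a time, and observe that each is tested against a \emph{nonnegative} function. The relative inverse theorem shows that this function is close to a nonnegative nilsequence. (Dense models remain inside the published proof of that theorem.)
\item \emph{Major arcs.} We perform the $W$-trick with the primes up to $\log\log N$. The period that arises when a nilsequence is factorized then spoils only a proportion $o(1)$ of the residue classes, which we discard. This replaces the Gowers norm argument for the periodic case in \cite[Section 5]{BST}.
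\item \emph{Sieves.} Each of the two weighted sieve theorems of \cite{MS} is replaced by one explicit minorant of $\theta$, which does not depend on the nilsequence.
\item \emph{Minor arcs.} The estimates imported from \cite{ST}, and their adaptation to progressions, are replaced by Proposition \ref{prop:BV}. Its Type I and Type II parts come from the same short lemma. It allows absolute values and varying residue classes, so it serves both sieves, and no well-factorable decomposition of the sieve weights is needed.
\end{enumerate}

Several techniques are borrowed. The Hahn--Banach theorem was brought into transference by Gowers \cite{Gow} and by Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. For bounded functions, dual forms of the inverse theorem appear in work of Host and Kra \cite{HK} and Frantzikinakis \cite{Fra}. Telescoping against dual functions is familiar from \cite{CG,CFZ}, and the sampling step in Section \ref{sec:transference} is Maurey's. The minorants encode the arguments of Chen and of Maynard and Tao, with small prime factors removed as in \cite{Pintz,May2} and with Chen's cutoff lowered slightly as in \cite{MS}. In Section \ref{sec:BV}, the arrangement of the Cauchy--Schwarz inequality comes from \cite{Mik,Mat,ST}, and the passage to horizontal characters follows \cite{GT-mob,ST}. The factorization of the support of the linear sieve is due to Iwaniec \cite{Iwa}; it is applied directly, as here, in \cite{Ter}.

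\section{Notation and quoted results}

Throughout, $N\to\infty$ and $\theta$ is fixed. Objects not declared fixed may depend on $N$, so that our asymptotic statements are uniform in them. We write $[X]$ for the set of positive integers up to $X$, $\E$ for an average, $\tau$ for the divisor function and $\|\alpha\|$ for the distance from $\alpha$ to $\Z$. The notation $n\sim R$ means $R\leq n<2R$. We put $\kappa_Q=Q/\varphi(Q)$, and call $b$ \emph{admissible modulo $Q$} if $(\Pi(b),Q)=1$. No linear system occurs in Sections \ref{sec:nil}--\ref{sec:BV}, and the letters $d,t,L$ are reused there.

\subsection{Nilsequences}
We use the terminology of \cite{GT-nil}. A nilmanifold $G/\Gamma$, with $G$ connected and simply connected, carries a filtration and a Mal'cev basis, and hence a metric. A horizontal character is taken to be a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subset\Z$. If $g$ is a polynomial sequence, then $\eta\circ g$ is a real polynomial. The sequence $(g(n)\Gamma)_{n\in[N]}$ is \emph{totally $\sigma$-equidistributed} if $|\E_{n\in P}F(g(n)\Gamma)|\leq\sigma\|F\|_{\Lip}$ for all $F$ of mean zero and all progressions $P\subset[N]$ with $|P|\geq\sigma N$.

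A \emph{nilsequence of bounded complexity} is a real sequence $F(a^nx)$, where $G/\Gamma$ is fixed, $\|F\|_{\Lip}=O(1)$, and $a\in G$ and $x\in G/\Gamma$ are arbitrary.

Let $B\geq1$ be fixed and let $\log N\leq M\leq(\log N)^{O_B(1)}$. We write $U\lesssim V$ if $|U|\leq M^CV$ for large $N$, with a constant $C$ \emph{independent of $B$}. Thus $\log N\lesssim1$, whereas no fixed positive power of $N$ is $\lesssim1$. A quantity is \emph{negligible} if, for each fixed $A$, its modulus is at most $NM^{-A}$ for large $N$, provided that $B$ is large enough in terms of $A$ and the constants implicit in the hypotheses.

\begin{definition}[Minor arc sequences]
A \emph{minor arc sequence}, with parameters $M$ and $B$, is a sequence $F(g(n)\Gamma)$ with the following properties. The dimension and degree of $G/\Gamma$ are bounded independently of $B$, and its Mal'cev basis has rationality $\lesssim1$. The function $F:G/\Gamma\to[-1,1]$ has mean zero and $\|F\|_{\Lip}\lesssim1$. Finally, $g$ is a polynomial sequence and $(g(n)\Gamma)_{n\in[N]}$ is totally $M^{-B}$-equidistributed.
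\end{definition}

The next statement is the factorization theorem \cite[Theorem 1.19]{GT-nil}, with $M_0=(\log N)^{m+1}$, in the form worked out in \cite[Section 2]{GT-mob}.

\begin{proposition}[Factorization]\label{prop:factor}
Let $\xi:\Z\to[0,1]$ be a nilsequence of bounded complexity, and fix $B$. There are $M$, with $(\log N)^{m+1}\leq M\leq(\log N)^{O_B(1)}$, and a positive integer $q\leq M$ such that the following holds. On every progression $P\subset[N]$ of diameter at most $N/M^2$ and common difference divisible by $q$, we have
\[
\xi=\mu_P+\xi_P+O(1/M),
\]
where $\mu_P\in[0,1]$ is a constant, $\xi_P$ is a minor arc sequence, and $0\leq\mu_P+\xi_P\leq1$.
\end{proposition}

We also need \cite[Theorem 2.9]{GT-nil}, rewritten in the monomial basis by \cite[Lemma 3.2]{GT-mob}, and a classical lemma on polynomials (see \cite[Lemma 4.5]{GT-nil} or \cite[Lemma 2.3]{MSTT}).

\begin{proposition}[Quantitative Leibman theorem]\label{prop:leibman}
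Let $0<\sigma<1/2$, and let $G/\Gamma$ have bounded dimension and degree and a $\sigma^{-1}$-rational Mal'cev basis. Suppose that $|\E_{j\in[J]}F(g(j)\Gamma)|>\sigma\|F\|_{\Lip}$, where $g$ is a polynomial sequence and $F$ has mean zero. Then there is a nonzero horizontal character $\eta$ of modulus at most $\sigma^{-O(1)}$ such that $\eta(g(j))=\sum_i\alpha_ij^i$ with $\|\alpha_i\|\leq\sigma^{-O(1)}J^{-i}$ for all $i\geq1$.
\end{proposition}

\begin{lemma}[Vinogradov's lemma]\label{lem:vin}
Let $0<\sigma,\zeta<1/2$ and $i\geq1$. Suppose that a real polynomial $\phi(n)=\alpha n^i+(\text{lower terms})$ satisfies $\|\phi(n)\|\leq\zeta$ for at least $\sigma T$ integers in an interval of length $T\geq1$. Then $\sigma\ll_i\zeta$, or $T\leq\sigma^{-O_i(1)}$, or $\|q\alpha\|\leq\sigma^{-O_i(1)}\zeta T^{-i}$ for some positive integer $q\leq\sigma^{-O_i(1)}$.
\end{lemma}

\subsection{Pseudorandom measures and Gowers norms}
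We identify $\Z/X'\Z$ with $[X']$. A function $\nu:\Z/X'\Z\to[0,\infty)$ is \emph{$k$-pseudorandom} if
\[
\E_{\bn\in(\Z/X'\Z)^e}\prod_l\nu(\phi_l(\bn))=1+o(1)
\]
for every finite complexity system $(\phi_l)$ of at most $k$ forms in $e\leq k$ variables, with linear coefficients bounded by $k$ and arbitrary constant terms. The Gowers norms $U^s[X]$ enter only through the following two results.

\begin{proposition}[Generalised von Neumann and relative inverse theorems]\label{prop:inverse}
Fix $d,t,L$. There are constants $s\geq2$, $k_0\geq\max(d,t,L)$ and $C_0\geq10$ such that the following holds as $X\to\infty$. Let $X'\in[C_0X,2C_0X]$ be prime and let $\nu$ be $k_0$-pseudorandom on $\Z/X'\Z$. Let $\Psi:\Z^d\to\Z^t$ have finite complexity and linear coefficients bounded by $L$, and let $K\subset[-X,X]^d$ be a convex body with $\Psi(K)\subset[1,X]^t$. Let $g_1,\ldots,g_t:[X]\to\R$ satisfy $|g_j|\ll\nu$.
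\begin{enumerate}[label=\upshape(\alph*)]
\item If $|\sum_{\bn\in K\cap\Z^d}\prod_jg_j(\psi_j(\bn))|\gg X^d$, then $\|g_j\|_{U^s[X]}\gg1$ for every $j$.
\item If $\|g_j\|_{U^s[X]}\gg1$, then $|\E_{n\in[X]}g_j(n)\xi(n)|\gg1$ for some nilsequence $\xi:\Z\to[-1,1]$ of bounded complexity.
\end{enumerate}
The nilmanifold, the Lipschitz bound and the implied constants in the conclusions depend only on $d,t,L$ and the implied constants in the hypotheses.
\end{proposition}

Part (a) is \cite[Proposition 7.1]{GT-lin}, after the reduction to normal form in \cite[Section 4]{GT-lin}. Its proof uses no correlation condition, as is recorded in \cite[Lemma 9.4]{FKT}. Part (b) is the relative form \cite[Theorem 5.1]{DK} of the inverse theorem of \cite{GTZ}. It requires only $\|\nu-1\|_{U^{2s}(\Z/X'\Z)}=o(1)$, which holds when $k_0\geq4^s$.

\section{Transference by positivity}\label{sec:transference}

The following is a version of \cite[Theorem 3.2]{BST}.

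\begin{theorem}[Transference]\label{thm:transference}
Let $X,\nu,\Psi,K$ be as in Proposition \ref{prop:inverse}, and fix $\delta>0$. Suppose that $f_1,\ldots,f_t:[X]\to[0,\infty)$ satisfy
\begin{enumerate}[label=\upshape(\roman*)]
\item $1+f_j\ll\nu$ on $[X]$;
\item $\E_{n\in[X]}(f_j(n)-\delta)\xi(n)\geq-o(1)$ for all nilsequences $\xi:\Z\to[0,1]$ of bounded complexity.
\end{enumerate}
Then $\sum_{\bn\in K\cap\Z^d}\prod_{j}f_j(\psi_j(\bn))\geq\delta^t|K\cap\Z^d|-o(X^d)$.
\end{theorem}

\begin{proof}
For $u,v:[X]\to\R$ write $\langle u,v\rangle=\E_{[X]}uv$ and $\|u\|_\nu=\langle|u|,\nu\rangle$. Telescoping gives
\[
X^{-d}\sum_{\bn\in K\cap\Z^d}\Big(\prod_jf_j(\psi_j(\bn))-\delta^t\Big)=\sum_{j=1}^t\delta^{j-1}\langle f_j-\delta,\cD_j\rangle,
\]
where
\[
\cD_j(x)=X^{1-d}\sum_{\substack{\bn\in K\cap\Z^d\\ \psi_j(\bn)=x}}\ \prod_{i>j}f_i(\psi_i(\bn))\geq0.
\]
Fix $j$ and $\ee>0$, and put $\cD=\cD_j$. It suffices to show that $\langle f_j-\delta,\cD\rangle\geq-O(\ee)-o(1)$.

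If $|\phi|\leq\nu$, then $\langle\cD,\phi\rangle$ is a normalized $\Psi$-count of functions that are $O(\nu)$. By pseudorandomness it is at most a constant $C$. By Proposition \ref{prop:inverse},
\begin{equation}\label{eq:dual}
\langle\cD,\phi\rangle\geq\ee\quad\Longrightarrow\quad\sup_{\xi\in\cN}\langle\xi,\phi\rangle\geq c.
\end{equation}
Here $c>0$ is fixed, and $\cN=-\cN$ is the set of $[-1,1]$-valued nilsequences on a fixed nilmanifold $G/\Gamma$ that obey a fixed Lipschitz bound.

Put $A=C/c$. We claim that $\|\cD-Au\|_\nu\leq\ee$ for some convex combination $u$ of elements of $\cN$. If not, the Hahn--Banach theorem provides $\phi$ in the dual unit ball, which means $|\phi|\leq\nu$, with
\[
\langle\cD,\phi\rangle\geq\ee+A\sup_{\xi\in\cN}\langle\xi,\phi\rangle .
\]
The right side is at least $\ee$, so by \eqref{eq:dual} it is at least $\ee+C$. This is a contradiction.

Choose $\xi_1,\ldots,\xi_k\in\cN$ independently, with the probabilities that define $u$. At each point, $|u-\frac1k\sum_l\xi_l|$ has expectation at most $k^{-1/2}$. Since $\|1\|_\nu\ll1$, for a large fixed $k$ some choice satisfies $\|\cD-\frac Ak\sum_l\xi_l\|_\nu\leq2\ee$. Now $\xi=\max(0,\frac1k\sum_l\xi_l)$ is a $[0,1]$-valued nilsequence of bounded complexity on $(G/\Gamma)^k$. Because $\cD\geq0$, we still have $\|\cD-A\xi\|_\nu\leq2\ee$. By (i) and (ii),
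\[
\langle f_j-\delta,\cD\rangle\geq A\langle f_j-\delta,\xi\rangle-O(\ee)\geq-o(1)-O(\ee).\qedhere
\]
\end{proof}

\section{The \texorpdfstring{$W$}{W}-trick and the majorant}

Put
\[
w=\log\log N,\qquad W=\prod_{p\leq w}p\leq(\log N)^2,
\]
and let $\theta^*:\Z\to[0,\infty)$ equal $\theta$ on $[N/\log N,N]$ and $0$ elsewhere. For a fixed smooth compactly supported $F:[0,\infty)\to\R$, let
\[
\lambda_F(n)=\sum_{r\mid n}\mu(r)F\Big(\frac{\log r}{\log N}\Big).
\]
One standard calculation (compare \cite[Appendix D]{GT-lin} and \cite[Section 4]{Poly}) serves both for the majorant and for Maynard's sieve.

\begin{lemma}[Moments of divisor sums]\label{lem:euler}
Let $W\mid Q$ and $Q\leq(\log N)^{O(1)}$, and fix $k$. Let $I_p\subset[k]$ be independent random sets indexed by the primes, with $I_p=\emptyset$ for $p\mid Q$ and
\[
\Pr(j\in I_p)=p^{-1}+O(p^{-2}),\qquad\Pr(|I_p|\geq2)=O(p^{-2})\qquad(p\nmid Q,\ j\in[k]).
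\]
Let $n_j$ be the formal product of the primes $p$ with $j\in I_p$, and let $Z=\prod_j\lambda_{F_j}(n_j)\lambda_{G_j}(n_j)$. Then
\[
\E Z=\Big(\frac{\kappa_Q}{\log N}\Big)^k\Big(\prod_j\int_0^\infty F_j'G_j'+o(1)\Big),
\qquad
\E\, Z1_{I_p\neq\emptyset}\ll\Big(\frac{\kappa_Q}{\log N}\Big)^k\frac{\log p}{p\log N}.
\]
For large $N$ the last implied constant depends only on the functions $F_j,G_j$.
\end{lemma}

\begin{proof}
Write $e^uF(u)=\int_\R\widehat F(x)e^{-ixu}\,dx$ for $u\geq0$, with $\widehat F$ rapidly decreasing. Then $\lambda_F(n)=\int\widehat F(x)\prod_{p\mid n}(1-p^{-z})\,dx$, where $z=(1+ix)/\log N$. Hence $\E Z$ is the integral of $\prod_j\widehat F_j(x_j)\widehat G_j(x_j')$ against $\prod_{p\nmid Q}E_p$, where
\[
E_p=\E\prod_{j\in I_p}(1-p^{-z_j})(1-p^{-z_j'})
=(1+O(p^{-2}))\prod_{j=1}^k\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}}.
\]
With absolute values inside, the Euler product is $\prod_p(1+O(p^{-1-1/\log N}))\leq(\log N)^{O(1)}$. This justifies the interchanges. It also lets us restrict to $|x_j|,|x_j'|\leq(\log N)^{1/2}$, with an error smaller than any power of $1/\log N$. In that range $|z|\log Q=o(1)$, so the pole of the zeta function gives $\prod_{p\nmid Q}(1-p^{-1-z})=(1+o(1))\kappa_Qz$. As $p\nmid Q$ implies $p>w$, we obtain
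\[
\prod_{p\nmid Q}E_p=(1+o(1))\Big(\frac{\kappa_Q}{\log N}\Big)^k\prod_j\frac{(1+ix_j)(1+ix_j')}{2+ix_j+ix_j'}.
\]
The first claim follows, since $F'(u)=-\int\widehat F(x)(1+ix)e^{-(1+ix)u}\,dx$. Inserting $1_{I_p\neq\emptyset}$, for $p\nmid Q$, replaces the single factor $E_p\asymp1$ by $O(p^{-1}\max_j|z_j|\log p)$. This gives the second claim.
\end{proof}

\begin{proposition}[Majorant]\label{prop:majorant}
Fix $t$ and $k_0$. Let $X'\asymp N/W$ be prime, and let $b_1,\ldots,b_t$ be admissible modulo $W$. There is a $k_0$-pseudorandom $\nu$ on $\Z/X'\Z$ with $1+\kappa_W^{-m}\theta^*(Wn+b_j)\ll\nu(n)$ for all $j$ and $n\in[X']$.
\end{proposition}

\begin{proof}
Fix a small $\gamma>0$ and a smooth $\chi$ supported in $[0,\gamma]$ with $\chi(0)=1$. For $n\in[X']$ put
\[
\nu_j(n)=\prod_{i=1}^m\frac{\log N}{\kappa_W\int_0^\infty\chi'^2}\,\lambda_\chi(Wn+b_j+h_i)^2,\qquad
\nu=\frac{1+\nu_1+\cdots+\nu_t}{t+1}.
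\]
If $\theta^*(x)\neq0$, then $\Pi(x)$ has no prime factor up to $N^\gamma$, so every $\lambda_\chi(x+h_i)$ equals $1$. This proves the majorization.

It remains to show that each product $\prod_l\nu_{j_l}(\phi_l(\bn))$ has mean $1+o(1)$. Cut $(0,X']^e$ into $O(1)$ convex pieces on which every $\lceil\phi_l/X'\rceil$ is constant. On a piece, reduction modulo $X'$ only changes the constant terms of the $\phi_l$. Expand the divisor sums and count lattice points in residue classes. Up to an error $O((X')^{e-1}N^{O(\gamma)})$, which is acceptable for small $\gamma$, the sum over the piece is its volume times the expectation of the product when $\bn$ is uniform modulo each prime, independently.

No prime $p\leq w$ divides any of the numbers $W\phi_l(\bn)+b_{j_l}+h_i$. A prime $p>w$ divides each with probability $1/p$. It divides two of them with probability $p^{-2}$ if their indices $l$ differ, and with probability $0$ otherwise. So the expectation is $1+o(1)$ by Lemma \ref{lem:euler}.
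\end{proof}

\section{Almost twin primes against nonnegative nilsequences}\label{sec:nil}

Hypothesis (ii) of Theorem \ref{thm:transference} will come from the next statement.

\begin{proposition}[Lower bound against nilsequences]\label{prop:positive}
There is $\delta>0$, depending only on $\theta$, such that
\[
\sum_{\substack{n\in[N]\\ n\equiv b\PMod W}}\big(\kappa_W^{-m}\theta^*(n)-\delta\big)\xi(n)\geq-o(N/W)
\]
whenever $b$ is admissible modulo $W$ and $\xi:\Z\to[0,1]$ is a nilsequence of bounded complexity.
\end{proposition}

Call a progression $P\subset[N/\log N,N]$ of common difference $Q$ \emph{good} if $W\mid Q$, the elements of $P$ are admissible modulo $Q$, and $|P|\geq N/(\log N)^{O(1)}$. In particular $Q\leq(\log N)^{O(1)}$.

\begin{proposition}[Minorant]\label{prop:minorant}
There are $\delta>0$, depending only on $\theta$, and a real function $f$ on the integers of $[N/\log N,N]$, with $|f|\leq N^{o(1)}$, such that for large $N$:
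\begin{enumerate}[label=\upshape(\roman*)]
\item $f(n)\leq\theta(n)$ for all but $O(N^{7/8})$ values of $n$;
\item $\E_{n\in P}f(n)\geq\delta\kappa_Q^m$ for every good progression $P$ of difference $Q$;
\item $\sum_{n\in P}f(n)\xi(n)$ is negligible if $P$ is good, $Q\lesssim1$, and $\xi$ is a minor arc sequence.
\end{enumerate}
\end{proposition}

We construct $f$ and prove (i) and (ii) in Section \ref{sec:sieve}, and we prove (iii) in Section \ref{sec:BV}.

\begin{proof}[Proof of Proposition \ref{prop:positive}, assuming Proposition \ref{prop:minorant}]
Apply Proposition \ref{prop:factor} with a large fixed $B$, and put $Q=qW\leq M^2$. Cut $[N/\log N,N]$ into intervals of lengths between $N/(2M^2)$ and $N/M^2$. In each interval, split the class $b\PMod W$ into $q$ progressions $P$ of difference $Q$. Each has $|P|\gg N/M^4$.

Such a $P$ is good unless some prime $p\mid q$ with $p>w$ divides $\Pi(n)$ on $P$. Since $\log q\ll_Bw$, the proportion of progressions that are not good is at most
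\[
\sum_{p\mid q,\ p>w}\frac mp\leq\frac{m\log q}{w\log w}=o(1).
\]
Every summand in the proposition is at least $-\delta$. We may therefore discard these progressions, along with the integers below $N/\log N$.

Let $P$ be good. We use in turn the bound $\theta/M=o(1)$, then (i) together with $0\leq\mu_P+\xi_P\leq1$, and then (ii) and (iii). For $B$ large enough this gives
\[
\E_P\,\theta\xi\geq\E_P\,\theta\cdot(\mu_P+\xi_P)-o(1)\geq\E_P\,f\cdot(\mu_P+\xi_P)-o(1)\geq\delta\kappa_Q^m\mu_P-o(1).
\]
Also $\kappa_Q\geq\kappa_W\geq1$, and $\E_P\,\xi=\mu_P+o(1)$ by total equidistribution. Hence $\E_P(\kappa_W^{-m}\theta-\delta)\xi\geq-o(1)$, and we sum over $P$.
\end{proof}

\section{Two sieve minorants}\label{sec:sieve}

Let $\ee\in(0,1/100)$ be a small absolute constant, and put
\[
z=N^{1/8},\qquad y=N^{1/3-2\ee},\qquad D=N^{1/2-\ee}.
\]
Let $u$ and $v$ be the indicator functions of the primes in $[z,y)$ and in $[y,\infty)$, and let
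\begin{equation}\label{eq:a3}
a_3=\tfrac14\,u*v*v+\tfrac16\,v*v*v=v*\big(\tfrac14\,u*v+\tfrac16\,v*v\big).
\end{equation}
We use the classical Bombieri--Vinogradov theorem for primes and for convolutions (\cite[Theorems 17.1 and 17.4]{IK}, \cite{Mot}) in the following form. For $a\in\{\Lambda,a_3\}$ and fixed $A,C$,
\begin{equation}\label{eq:BV}
\sum_{q\leq N^{1/2-\ee/2}}\tau(q)^C\max_{(c,q)=1}\max_{I}\Big|\sum_{\substack{n\in I\\ n\equiv c\PMod q}}a(n)-\frac1{\varphi(q)}\sum_{n\in I}a(n)\Big|\ll\frac N{(\log N)^A},
\end{equation}
where $I$ runs over the subintervals of $[1,2N]$. The interval spanned by a good progression is long enough for the prime number theorem, with its classical error term, to apply. Since $f$ can be rescaled, it is enough to obtain (i) in the form $f\leq C\theta$ with $C$ fixed.

\subsection{Bounded gaps}
For $G\in L^2(\R^m)$ supported on the simplex $\{x_i\geq0,\ \sum_ix_i\leq1/8\}$, put
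\[
I(G)=\int G^2,\qquad J_i(G)=\int\Big(\int G\,dx_i\Big)^2\prod_{j\neq i}dx_j .
\]
By \cite[Proposition 4.3]{May1} and scaling, the supremum of $\sum_iJ_i(G)/I(G)$ exceeds $\frac18(\log m-2\log\log m-2)$ for large $m$. So for $m\geq m_0$ we can fix $G$, depending only on $m$, with $\sum_iJ_i(G)>I(G)$. Both sides are continuous in $L^2$. We may therefore take $G$ to be a finite sum $\sum_l\prod_iG_{l,i}(x_i)$ of products of smooth functions, each product being supported in the simplex. Put
\[
F_{l,i}(x)=\int_x^\infty G_{l,i},\qquad\omega(n)=\Big(\sum_l\prod_{i=1}^m\lambda_{F_{l,i}}(n+h_i)\Big)^2 .
\]
Let $\omega_i$ be the same expression with each $\lambda_{F_{l,i}}(n+h_i)$, for this one index $i$, replaced by $F_{l,i}(0)$. Then $\omega_i(n)=\omega(n)$ when $n+h_i$ is a prime larger than $N^{1/8}$. For $\rho\leq1/8$ define
\begin{equation}\label{eq:f2}
f(n)=(\log N)^m\Big(\sum_{i=1}^m\frac{\Lambda(n+h_i)}{\log2N}\,\omega_i(n)-\omega(n)-m\sum_{p<N^\rho}1_{p\mid\Pi(n)}\,\omega(n)\Big).
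\end{equation}

\emph{Proof of (i).} Exclude the $O(N^{1/2})$ integers for which some $n+h_i$ is a proper prime power. If $f(n)>0$, then at least two of the $n+h_i$ are prime and $\Pi(n)$ has no prime factor below $N^\rho$. In that case $\Pi(n)$ has $O(1)$ divisors, so $f(n)\ll(\log N)^m\ll\theta_2(n)$.

\emph{Proof of (ii).} On $P$, the functions $\omega$ and $\omega_i$ expand into indicators of residue classes to squarefree moduli $d\leq N^{1/4}$ coprime to $Q$. The coefficients belonging to a modulus $d$ have total size $\ll\tau(d)^{O(1)}$. The same holds for the last term of \eqref{eq:f2}, with $d\leq N^{3/8}$. In the classes arising from $\omega_i$, the number $n+h_i$ is coprime to $d$, since every prime dividing a difference $h_i-h_j\neq0$ divides $W$.

Each class contains $|P|/d+O(1)$ elements of $P$. So, up to $O(N^{-1/2})$, the terms without $\Lambda$ have the means that they would have if $n$ were uniform modulo each $p\nmid Q$, independently. By \eqref{eq:BV}, the weight $\Lambda(n+h_i)$ contributes a factor $(1+o(1))\kappa_Q$ and makes $n$ uniform on the classes other than $-h_i\PMod p$. Lemma \ref{lem:euler} applies to both models, with $k=m$ and $k=m-1$ respectively. Since $\sum_{p<N^\rho}(\log p)/p\ll\rho\log N$, it gives
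\[
\E_Pf=\kappa_Q^m\Big(\sum_iJ_i(G)-I(G)+O_m(\rho)+o(1)\Big).
\]
This proves (ii) for $\rho\leq\rho_0(m)$.

\subsection{Chen primes}
We recall the Rosser--Iwaniec linear sieve \cite[Chapter 11 and Section 12.1]{FI}. Let $z\leq z'\leq D'\leq N$ and $s=\log D'/\log z'$. Let $\cS^+(D',z')$, respectively $\cS^-(D',z')$, be the set of products $p_1\cdots p_k$ of primes $z'>p_1>\cdots>p_k$, with $k\geq0$, such that
\begin{equation}\label{eq:rosser}
p_1\cdots p_{j-1}p_j^3<D'\quad\text{for all odd, respectively all even, }j\leq k.
\end{equation}
Put $\sigma^\pm_{D',z'}(n)=\sum_{d\mid n,\ d\in\cS^\pm(D',z')}\mu(d)$. The indicator of the integers with no prime factor below $z'$ lies between $\sigma^-_{D',z'}$ and $\sigma^+_{D',z'}$. The upper and lower sieve functions equal $2e^\gamma/s$ for $1\leq s\leq3$ and $2e^\gamma\log(s-1)/s$ for $2\leq s\leq4$, where $\gamma$ is Euler's constant. Since $\prod_{p<z',\,p\nmid Q}(1-\frac1{p-1})=(1+o(1))e^{-\gamma}\kappa_Q/\log z'$, the main term estimates read
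\begin{equation}\label{eq:linear}
\begin{aligned}
\sum_{d\in\cS^+(D',z'),\ (d,Q)=1}\frac{\mu(d)}{\varphi(d)}&\leq(2+o(1))\frac{\kappa_Q}{\log D'}&&(1\leq s\leq3),\\
\sum_{d\in\cS^-(D',z'),\ (d,Q)=1}\frac{\mu(d)}{\varphi(d)}&\geq(2\log(s-1)-o(1))\frac{\kappa_Q}{\log D'}&&(2\leq s\leq4).
\end{aligned}
\end{equation}
Define
\begin{equation}\label{eq:f1}
\begin{split}
f(n)={}&(\log N)\Lambda(n)\Big(\sigma^-_{D,z}(n+2)-\frac12\sum_{\substack{z\leq p<y\\ p\mid n+2}}\sigma^+_{D/p,z}(n+2)\Big)\\
&-(\log N)^2a_3(n+2)\,\sigma^+_{D,N^{1/5}}(n).
\end{split}
\end{equation}

\emph{Proof of (i).} Exclude the $O(N^{7/8})$ integers for which $n$ is a proper prime power or $p^2\mid n+2$ for some $p\geq z$. Then $f(n)\leq0$ unless $n$ is prime and $n+2$ has no prime factor below $z$. In the remaining case
\[
f(n)\leq(\log N)\Lambda(n)\Big(1-\tfrac12\#\{p<y:p\mid n+2\}-a_3(n+2)\Big).
\]
The bracket is at most $1$, so it suffices to show that it is at most $0$ when $n+2$ has three or more prime factors. This is clear if two of them are below $y$. Otherwise there are exactly three, because $zy^3>N+2$. Then $a_3(n+2)=\frac12$ if one of them is below $y$, and $a_3(n+2)=1$ if none is. Either way the bracket vanishes.

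\emph{Proof of (ii).} By the prime number theorem, the mean of $(\log N)a_3$ over the interval spanned by $P+2$ is at most
\[
\frac14\int_{1/8}^{1/3}\!\int_{1/3}^{2/3-x}\frac{dx'\,dx}{xx'(1-x-x')}+O(\ee)=\frac c2+O(\ee),
\qquad c=\int_{1/8}^{1/3}\frac{\log(2-3x)}{x(1-x)}\,dx .
\]
The term $v*v*v$ is absorbed in $O(\ee)$, since its three primes all have size $N^{1/3+O(\ee)}$. The constant $c=0.363\ldots$ is the usual one in Chen's theorem \cite[Chapter 10]{Nat}.

Expand the three sieve weights in \eqref{eq:f1}. Only moduli coprime to $Q$ contribute on $P$, and they are at most $D$ by \eqref{eq:rosser}. Apply \eqref{eq:BV} and then \eqref{eq:linear}. The values of $s$ are $4-8\ee$, a number in $[4/3,3]$, and $5/2-5\ee$, respectively. We obtain
\begin{align*}
\kappa_Q^{-2}\,\E_Pf&\geq4\log3-\int_{1/8}^{1/3}\frac{dx}{x(1/2-x)}-4\cdot\frac c2-O(\ee)\\
&=4\log3-2\log6-2c-O(\ee)=2\big(\log\tfrac32-c\big)-O(\ee).
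\end{align*}
As $\log\frac32>0.405$, this proves (ii) once $\ee$ is small enough.

\section{Type I and Type II sums on the minor arcs}\label{sec:BV}

In this section $\xi(n)=1_P(n)F(g(n)\Gamma)$ is a minor arc sequence cut off to a progression $P\subset[N/\log N,N]$ of difference $Q\lesssim1$, and $h$ is a fixed integer.

\begin{definition}[Factorable moduli]
Let $1\leq Y\leq D$. A positive integer $d$ is \emph{$Y$-factorable} if for every $R\in[Y,D]$ we can write $d=rs$ with $r\leq R$ and $s\leq D/R$.
\end{definition}

Every $d\leq Y$ is $Y$-factorable, and every $Y$-factorable integer is at most $D$.

\begin{proposition}[Bombieri--Vinogradov on the minor arcs]\label{prop:BV}
For fixed $C$, the sum
\[
\sum_d\tau(d)^C\max_c\Big|\sum_{n\equiv c\PMod d}a(n)\xi(n-h)\Big|
\]
is negligible in each of the following cases.
\begin{enumerate}[label=\upshape(\alph*)]
\item $a=1$, $d\leq D$, and $c$ is arbitrary.
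\item $a=a_1*a_2$, where $a_1,a_2$ are real, of size $O(\log N)$ on $[2N]$, and supported on $[YN^\ee,\infty)$; here $d$ is $Y$-factorable and $(c,d)=1$.
\item $a=\Lambda$, $d$ is $y$-factorable, and $(c,d)=1$.
\end{enumerate}
\end{proposition}

The inner sum is trivially $\lesssim N/d$, so by the Cauchy--Schwarz inequality we may take $C=0$. Dyadic decompositions are harmless, since $\log N\lesssim1$. To show that a sum is negligible, we assume that it is $\gtrsim N$ along a sequence of $N$ and deduce that $B$ is bounded in terms of the implicit exponents.

\subsection{Resonant differences}
Call $\alpha\in\R$ \emph{$Z$-major} if $\|q\alpha\|\lesssim1/Z$ for some positive integer $q\lesssim1$. A sum of boundedly many $Z$-major numbers is $Z$-major. If $\alpha$ is $Z$-major and $k\lesssim Z/Z'$ is an integer, then $k\alpha$ is $Z'$-major. If $k\alpha$ is $Z$-major for a nonzero integer $k\lesssim1$, then so is $\alpha$.

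\begin{lemma}\label{lem:major}
Fix $i\geq1$, and let $Z\gg N^\ee$ and $T\geq1$. Suppose that $\phi(t)=\alpha t^i+(\text{lower terms})$ is $Z$-major for $\gtrsim T$ positive integers $t\ll T$. If $T\gg N^\ee$, or if $\phi(t)=\alpha t^i$, then $\alpha$ is $ZT^i$-major.
\end{lemma}

\begin{proof}
By the pigeonhole principle, one $q$ serves for $\gtrsim T$ values of $t$. Apply Lemma \ref{lem:vin} to $q\phi$. Its first alternative is excluded by the size of $Z$, and its third is the claim. The second says that $T\lesssim1$. Then $\phi(t)=\alpha t^i$, and a single value of $t$ gives the claim.
\end{proof}

Let $J\gg N^\ee$ and $e\in\{1,2\}$, and consider tuples $(u_1,\ldots,u_e)$ of positive integers $u_l\asymp N/J$. Call a tuple \emph{resonant} if
\[
\Big|\sum_{j\in I}\prod_{l=1}^e\xi(n_l+u_lj)\Big|\gtrsim J
\]
for some integers $n_l$ and some interval $I$. Call a nonempty finite family of tuples, counted with multiplicity, \emph{rigid} if the following holds for each fixed $i\geq1$ and all real $\alpha_l$: if $\sum_l\alpha_lu_l^i$ is $J^i$-major for a proportion $\gtrsim1$ of the family, then every $\alpha_l$ is $N^i$-major. As usual, the exponents in the conclusion may depend on those in the hypothesis.

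\begin{lemma}\label{lem:descent}
If a proportion $\gtrsim1$ of a rigid family is resonant, then $B$ is bounded.
\end{lemma}

\begin{proof}
Take a resonant tuple and split the sum into classes $j\PMod Q$. On each class the cutoffs $1_P$ restrict $j$ to an interval. So, with new integers $n_l\lesssim N$ and some $J'$ with $J\lesssim J'\ll J$,
\[
\Big|\E_{j\in[J']}\prod_lF\big(g(n_l+Qu_lj)\Gamma\big)\Big|\gtrsim1.
\]
The function $F^{\otimes e}$ has mean zero on $(G/\Gamma)^e$. By Proposition \ref{prop:leibman} there are horizontal characters $\eta_l$ of $G$, of modulus $\lesssim1$ and not all zero, such that for each $i\geq1$ the coefficient of $j^i$ in $\sum_l\eta_l(g(n_l+Qu_lj))$ is $J^i$-major. There are $\lesssim1$ choices for these characters, so one choice serves for a proportion $\gtrsim1$ of the family.

Write $\eta_l(g(n))=\sum_k\alpha_{l,k}n^k$. The coefficient in question is
\[
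\sum_l(Qu_l)^i\sum_{k\geq i}\binom ki n_l^{k-i}\alpha_{l,k}.
\]
We show by downward induction on $i\geq1$ that every $\alpha_{l,i}$ is $N^i$-major. A term with $k>i$ is $\alpha_{l,k}$ times an integer $\lesssim N^k/J^i$, so it is $J^i$-major by the induction hypothesis, whatever the value of $n_l$. Hence $\sum_lQ^i\alpha_{l,i}u_l^i$ is $J^i$-major. By rigidity each $Q^i\alpha_{l,i}$ is $N^i$-major, and so is each $\alpha_{l,i}$.

Clearing denominators, we find a nonzero horizontal character $\eta$ of modulus $\lesssim1$ with $\|\eta(g(n))-\eta(g(0))\|\lesssim n/N$ for $n\in[N]$. The function $\exp(2\pi i\eta)$ on $G/\Gamma$ has mean zero and Lipschitz norm $\lesssim1$. Yet its average along $g$ over an initial interval of length $\gtrsim N$ has modulus at least $1/2$. Total $M^{-B}$-equidistribution now bounds $B$.
\end{proof}

\subsection{Type I sums}
We claim that for $R,L\geq1$ with $RL\leq N^{1-\ee}$, the sum
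\begin{equation}\label{eq:typeI}
\sum_{d\sim R}\sum_{\ell\sim L}\max_{c,I}\Big|\sum_{\substack{n\in I\\ n\equiv c\PMod{d\ell}}}\xi(n)\Big|
\end{equation}
is negligible, where $I$ runs over intervals. Each term is $O(J)$, where $J=N/(RL)$. So if the sum is $\gtrsim N$, a proportion $\gtrsim1$ of the family $(d\ell)_{d\sim R,\,\ell\sim L}$ is resonant. This family is rigid, by Lemma \ref{lem:major} applied to $\alpha d^i\ell^i$ first in $\ell$ and then in $d$. Lemma \ref{lem:descent} proves the claim. The case $L=1$ gives Proposition \ref{prop:BV}(a).

\subsection{Type II sums}
We prove Proposition \ref{prop:BV}(b). Split both variables of the convolution into dyadic ranges. By symmetry we may assume that $a_1$ is supported on $\ell\sim L$, with $YN^\ee\leq L\leq(2N)^{1/2}$, and that $a_2$ is supported on $k\leq2N/L$. The number $R_0=\min(D,LN^{-\ee})\asymp LN^{-\ee}$ lies in $[Y,D]$. Factor each modulus as $d=rs$ with $r\leq R_0$ and $s\leq D/R_0$, and restrict to $r\sim R$ and $s\sim S$. Then $RS^2\leq D^2/R_0$, so
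\begin{equation}\label{eq:ranges}
L/R\geq N^\ee,\qquad J:=\frac N{LRS^2}\gg N^\ee .
\end{equation}
Suppose that, for some reduced classes $c_d$,
\[
\sum_{r\sim R}\sum_{s\sim S}\Big|\sum_{k\ell\equiv c_{rs}\PMod{rs}}a_1(\ell)a_2(k)\xi(k\ell-h)\Big|\gtrsim N.
\]
Replace the absolute values by signs, and apply the Cauchy--Schwarz inequality in the pair $(r,k)$, which takes $O(RN/L)$ values. This gives
\begin{equation}\label{eq:CS}
\sum_{r\sim R}\ \sum_{s,s'\sim S}\ \sum_{\ell,\ell'\sim L}\Bigg|\sum_{\substack{k\leq2N/L\\ k\ell\equiv c_{rs}\PMod{rs}\\ k\ell'\equiv c_{rs'}\PMod{rs'}}}\xi(k\ell-h)\xi(k\ell'-h)\Bigg|\gtrsim\frac{NL}R=S^2L^2J.
\end{equation}

Put $q=rss'$ and $b=(s,s')$. The variable $k$ lies in at most one class modulo $q/b$, so the inner sum is $O(bJ)$. It is empty unless
\begin{equation}\label{eq:compatible}
\ell c_{rs'}\equiv\ell'c_{rs}\PMod{rb}.
\end{equation}
Thus a triple $(r,s,s')$ contributes $O((L^2/R+Lb)J)$. There are $O(S^2/E)$ pairs $(s,s')$ with $b>E$, and $\sum_{s,s'}b\ll S^2\log N$. So the triples with $b>E$ contribute
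\[
\ll S^2L^2J\Big(\frac1E+\frac{R\log N}L\Big).
\]
By \eqref{eq:ranges} we can discard them from \eqref{eq:CS} for a suitable $E\lesssim1$. Each remaining inner sum splits into $\lesssim1$ sums over classes modulo $q$, each of size $O(J)$.

Consider the family of pairs $(q\ell,q\ell')$, indexed by all quintuples $(r,s,s',\ell,\ell')$ for which the congruence \eqref{eq:compatible} holds modulo $r$. It has $\asymp S^2L^2$ members, and their entries are $\asymp N/J$. We have just shown that a proportion $\gtrsim1$ of it is resonant. By Lemma \ref{lem:descent}, it remains to check that it is rigid.

Suppose that $\alpha(q\ell)^i+\alpha'(q\ell')^i$ is $J^i$-major for a proportion $\gtrsim1$ of the family. Then for $\gtrsim RS^2$ triples $(r,s,s')$ there is an $\ell'$ for which this holds for $\gtrsim L/R$ values of $\ell$. These values lie in one class modulo $r$, say $\ell=\ell_0+rt$ with $0\leq\ell_0<r$ and $1\leq t\ll L/R$. Lemma \ref{lem:major}, applied in $t$, shows that the leading coefficient
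\[
\alpha(qr)^i=\alpha\,r^{2i}s^i(s')^i
\]
is $(JL/R)^i$-major for all these triples. Now apply the monomial case of the lemma in $s'$, in $s$ and in $r$. It shows that $\alpha$ is $Z$-major with $Z=(JL/R)^iS^{2i}R^{2i}=N^i$. The same holds for $\alpha'$ by symmetry. This proves (b).

\subsection{The primes}
We prove Proposition \ref{prop:BV}(c). Only $n\in[N/(2\log N),2N]$ occur. For these, Vaughan's identity with $U=N^{1/3}$ reads
\[
\Lambda=\mu_{\leq U}*\log{}-(\mu_{\leq U}*\Lambda_{\leq U})*1+\mu_{>U}*(\Lambda_{>U}*1),
\]
where subscripts restrict the argument. Both bracketed functions are bounded in modulus by $\log$.

Write $n=\ell k$, where $\ell$ is the argument of the left factor. Since $(c,d)=1$, only $\ell$ coprime to $d$ contribute, and then $n$ runs over one class modulo $d\ell$. So \eqref{eq:typeI} handles the first term, after partial summation, and also the part of the second term with $\ell\leq N^{1/2}$. In the rest of the second term $N^{1/2}<\ell\leq N^{2/3}$, so both $\ell$ and $k$ are at least $N^{1/3}/(2\log N)\geq yN^\ee$. In the third term both exceed $U$. Hence (b), with $Y=y$, handles what remains. This completes the proof of Proposition \ref{prop:BV}.

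\subsection{Proof of Proposition \ref{prop:minorant}(iii)}
For the minorant \eqref{eq:f2}, use the expansion into residue classes from the proof of (ii). The terms containing $\Lambda$ involve reduced classes to moduli at most $N^{1/4}\leq y$, and Proposition \ref{prop:BV}(c) applies. The other terms have moduli at most $N^{3/8}\leq D$, and Proposition \ref{prop:BV}(a) applies.

For the minorant \eqref{eq:f1}, only odd moduli contribute on $P$, so the classes $\pm2$ are reduced. We must check that the moduli are factorable. Let $d=p_1\cdots p_k\in\cS^\pm(D',z')$, with $z'\leq\sqrt{D'}$ in the case of the minus sign. Then
\[
p_1\cdots p_{j-1}p_j^2<D'\qquad(1\leq j\leq k).
\]
This follows from \eqref{eq:rosser} at $j$ or at $j-1$, except for $j=1$ with the minus sign, when it follows from $p_1<z'$. Given $R,S\geq1$ with $RS=D'$, start from $r=s=1$ and multiply each of $p_1,p_2,\ldots$ in turn into $r$ or $s$, keeping $r\leq R$ and $s\leq S$. This never fails, because $rp_j>R$ and $sp_j>S$ together would give $p_1\cdots p_{j-1}p_j^2>D'$.

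Taking $D'=D$, we see that the moduli in $\sigma^-_{D,z}$ and $\sigma^+_{D,N^{1/5}}$ are $1$-factorable. Taking $D'=D/p=(R/p)(D/R)$, for $p<y\leq R\leq D$, we see that the moduli $pd$ in the middle term are $y$-factorable. So Proposition \ref{prop:BV}(c) applies to the terms containing $\Lambda$. By \eqref{eq:a3}, Proposition \ref{prop:BV}(b) with $Y=1$ applies to the term containing $a_3$. \qed

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal A$ be the set of $\ba\in[W]^d$ for which every $\psi_j(\ba)$ is admissible modulo $W$. By the Chinese remainder theorem and \eqref{eq:beta},
\begin{equation}\label{eq:count}
\kappa_W^{mt}\,W^{-d}|\mathcal A|=\prod_{p\leq w}\beta_p=\FS(\Psi)+o(1)\ll1.
\end{equation}
Let $X=\lceil N/W\rceil+2$, and choose a prime $X'\in[C_0X,2C_0X]$. For $\ba\in\mathcal A$ write
\[
\psi_j(W\bn+\ba)=W\psi_j'(\bn)+b_j,\qquad-2W<b_j\leq-W.
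\]
The system $\Psi'=(\psi_j')$ has the same linear part as $\Psi$. The convex body $K_\ba=(K-\ba)/W$ lies in $[-X,X]^d$, and $\Psi'(K_\ba)\subset[1,X]^t$.

Put $f_j(n)=\kappa_W^{-m}\theta^*(Wn+b_j)$ for $n\in[X]$. Proposition \ref{prop:majorant} gives hypothesis (i) of Theorem \ref{thm:transference}. For hypothesis (ii), note that every $a\in G$ has a $W$th root $a_0$, so that
\[
F(a^nx)=F(a_0^{Wn+b_j}x_0),\qquad x_0=a_0^{-b_j}x.
\]
Thus a nilsequence of bounded complexity in $n$ is also one in $Wn+b_j$. The $O(1)$ values of $n\in[X]$ with $Wn+b_j\notin[N]$ are harmless, so (ii) follows from Proposition \ref{prop:positive}.

Since $|K_\ba\cap\Z^d|=W^{-d}\Vol(K)+O(X^{d-1})$ and $\theta\geq\theta^*$, Theorem \ref{thm:transference} gives
\[
\sum_{\substack{\bn\in K\cap\Z^d\\ \bn\equiv\ba\PMod W}}\prod_{j=1}^t\theta(\psi_j(\bn))\geq\kappa_W^{mt}\,W^{-d}\big(\delta^t\Vol(K)-o(N^d)\big),
\]
uniformly in $\ba$. Summing over $\ba\in\mathcal A$ and using \eqref{eq:count} completes the proof.
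\end{proof}

\end{document}
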